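\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\tW}{\widetilde W}
\newcommand{\bA}{\overline A}
\newcommand{\br}{\mathbf r}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cpl}{Cap}

\title[Elliptic double affine Hecke algebras]{Elliptic double affine Hecke algebras as noetherian algebras and symmetric Frobenius extensions}
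\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Rains's elliptic double affine Hecke algebras are noetherian, for every affine Weyl group and all parameters. So are their spherical algebras, provided the characteristic does not divide the order of the finite Weyl group. When the parameter $q$ is torsion, both are finite over a normal centre in any characteristic, and the Hecke algebra is locally a symmetric Frobenius extension of a central polynomial ring. This answers questions raised in \cite{Ra}.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\tW=\La\rtimes W$ be an affine Weyl group of rank $n$. Suppose that it acts by reflections on a torsor $X$ under an abelian variety, with $\La$ acting by translations recorded by a parameter $q$. Extending the residue construction of \cite{GKV}, Rains \cite{Ra} attached to this action, and to any number of further parameters, two sheaf algebras:
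\begin{enumerate}[(I)]
\item the elliptic double affine Hecke algebra $\cH$, on $X$;
\item its spherical algebra $\cS$, on $X/W$.
\end{enumerate}
In type $C$ they give noncommutative deformations of symmetric powers of rational surfaces.

\subsection{}
Rains proved that these algebras form flat families, but their basic ring theory was left open. The introduction of \cite{Ra} records three problems. It was not known whether the spherical algebras are noetherian. For torsion $q$ the algebras were expected to be finite over their centres. Finally, the structure of the centre was unknown; Rains reduces it, under mild conditions, to that of a spherical algebra with $q=0$.

For Cherednik's algebra at a root of unity, finiteness over the centre comes from its two Laurent polynomial subalgebras. The elliptic construction provides an analogue of only one of them. We solve the first two problems, and determine the main properties of the centre, using the PBW property instead.

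\subsection{}
Here are the precise results.
\begin{enumerate}
\item (Theorems~\ref{noeth} and~\ref{sphnoeth}) For all $q$, the algebra $\cH$ is left and right noetherian. If $|W|$ is invertible in the base field, so is $\cS$.
\item (Theorem~\ref{finite} and Corollary~\ref{sphtors}) For torsion $q$, in any characteristic, $\cH$ and $\cS$ are finite over the centre of $\cH$. This centre is of finite type and has dimension $\dim X+n$.
\item (Theorem~\ref{symmetric}) For torsion $q$, the algebra $\cH$ is, locally on $X/\tW$, a free Frobenius extension of a central polynomial ring, with trivial Nakayama automorphism.
\item (Theorem~\ref{centre} and Corollary~\ref{sphtors}) For torsion $q$, the centre is normal and $\cH$ is Azumaya in codimension one. In characteristic zero the centre is Cohen--Macaulay and Gorenstein. The same therefore holds for the commutative spherical algebras at $q=0$.
\end{enumerate}
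These statements concern the sheaf algebras. We make no claim about the graded rings of global sections which are formed from them in type $C$.

\subsection{}
We filter $\cH$ by length. The associated graded algebra is a twisted nil-Coxeter algebra, and is governed by the combinatorics of alcoves. For torsion $q$ it is free over a polynomial ring of orbit sums, and becomes Azumaya when these are inverted. The Azumaya property lets us lift powers of the orbit sums to central elements of $\cH$. A signed leading coefficient then has a triangular Gram matrix, and this gives the Frobenius form.

\subsection{}
Several ingredients have appeared elsewhere. Frobenius forms are obtained from a top PBW coefficient in \cite{FP} and \cite{BGS}, and are transferred through filtrations in \cite{LT}. Degeneration along the Bruhat filtration gives finite generation of Coulomb branches in \cite{BFN}. The combinatorics behind Theorem~\ref{noeth} is essentially the absence of infinite antichains in the affine weak order \cite{Hu}. Orbit sums in the centre of pro-$p$ Iwahori--Hecke algebras are studied in \cite{Vi}, and those algebras are Gorenstein by \cite{OS}. Our basis and functional extend constructions for face rings \cite{GS,Br}, and the use of alternating polynomials to absorb determinants goes back to Razmyslov. For Cherednik's algebra, the centre is studied at $q=1$ in \cite{Ob}, and in type $A$ at roots of unity in \cite{VV}.

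\subsection{}
The base field $k$ is algebraically closed. We write $\gr A$ for the associated graded algebra of a filtered algebra $A$, and call the leading term in $\gr A$ of an element of $A$ its \emph{symbol}.

\section{Algebras of Hecke type}

\subsection{Alcoves}\label{alcoves}
Fix a reduced root system of rank $n$ spanning the dual of a real vector space $E$. Let $W$ be its Weyl group, $\alpha_1,\dots,\alpha_n$ the simple roots, $s_1,\dots,s_n$ the simple reflections and $E^+$ the closed dominant chamber. Let $\La\subset E$ be a lattice between the coroot and coweight lattices, and put $\tW=\La\rtimes W$. We write $t_\la$ for translation by $\la$, and $\bar w\in W$ for the linear part of $w\in\tW$.

Choose $p\in E$ with $0<\alpha(p)<1$ for all $\alpha>0$, and set $m_\alpha(w)=\lfloor\alpha(wp)\rfloor$. The length function counts separating root hyperplanes, so
\[
\ell(v^{-1}w)=\sum_{\alpha>0}|m_\alpha(w)-m_\alpha(v)|,\qquad m_\alpha(t_\mu w)=\alpha(\mu)+m_\alpha(w).
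\]
In particular $\ell(t_\mu)$ depends only on the orbit $W\mu$. Call a product $v\cdot w$ \emph{reduced} if $\ell(vw)=\ell(v)+\ell(w)$. Then
\begin{align}
t_\mu\cdot w\text{ is reduced}&\iff \alpha(\mu)\,m_\alpha(w)\ge0\text{ for all }\alpha>0,\label{red1}\\
v\cdot(v^{-1}w)\text{ is reduced}&\iff m_\alpha(v)\text{ lies weakly between $0$ and $m_\alpha(w)$ for all }\alpha>0.\label{red2}
\end{align}
Define $c(w)\in W$ by $wp\in c(w)E^+$. For $u\in W$ let $N(u)=\{\alpha>0:u^{-1}\alpha<0\}$. Thus, for $\alpha>0$, we have $m_\alpha(w)<0$ exactly when $\alpha\in N(c(w))$.

A \emph{frame} is a sequence $\nu_1,\dots,\nu_n\in\La$ of positive multiples of the fundamental coweights. Put $\nu=\sum_i\nu_i$, and $\nu(\br)=\sum_ir_i\nu_i$ for $\br\in\mathbb N^n$. Define
\[
\Pi=\Big\{\sum_ix_i\nu_i:0<x_i<1\Big\},\qquad \cB=\{b\in\tW: bp\in c(b)\Pi\}.
\]
The set $\cB$ is finite.

\begin{lemma}
Let $w\in\tW$, $u=c(w)$ and $\mu\in\La$.
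\begin{enumerate}
\item If $\mu\in uE^+$, then $t_\mu\cdot w$ is reduced and $c(t_\mu w)=u$.
\item If $\mu\notin uE^+$ and $t_\mu\cdot w$ is reduced, then $\ell(c(t_\mu w))>\ell(u)$.
\item There are unique $\br\in\mathbb N^n$ and $b\in\cB$ with $c(b)=u$ and $w=t_{u\nu(\br)}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu\in uE^+$ exactly when $\alpha(\mu)\le0$ on $N(u)$ and $\alpha(\mu)\ge0$ on the other positive roots. With \eqref{red1}, this gives (1).

In (2), \eqref{red1} shows that $\alpha(\mu)\le0$ on $N(u)$, so $N(u)\subseteq N(c(t_\mu w))$. Hence some positive $\alpha\notin N(u)$ has $\alpha(\mu)<0$. For this root $m_\alpha(w)=0$ and $m_\alpha(t_\mu w)<0$, so the inclusion is strict.

For (3), write $u^{-1}wp=\sum_ix_i\nu_i$. Each $x_i$ is positive and is not an integer, because $wp$ lies on no root hyperplane. The only choice is $r_i=\lfloor x_i\rfloor$.
\end{proof}

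\subsection{Sheaf algebras}
We use the language of \cite{AV} and \cite[Section 5]{Ra}. A \emph{sheaf bimodule} on a variety $X$ is a direct limit of coherent sheaves on $X\times X$ whose supports are finite over both factors. Sheaf bimodules have a tensor product and act on quasi-coherent sheaves. A line bundle on the graph of an automorphism is an invertible bimodule, and acts by an autoequivalence.

A \emph{sheaf algebra} $\mathcal A$ is a monoid in this category. It is \emph{left noetherian} if $\mathcal A\otimes\cF$ has the ascending chain condition on submodules for every coherent sheaf $\cF$. Right noetherian algebras are defined in the same way.

\subsection{The PBW property}\label{pbw}
Let $\tW$ act on a smooth irreducible quasi-projective variety $X$ with function field $K$. Let $K*\tW=\bigoplus_wK_w$ be a crossed product for this action. Thus $K_w$ is one-dimensional over $K$, and $af={}^wf\,a$ for $a\in K_w$ and $f\in K$. It is a sheaf algebra, with $K_w$ placed on the graph of $w$.

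For a sheaf subalgebra $\cH$, put $\cH_{\le m}=\cH\cap\bigoplus_{\ell(w)\le m}K_w$. We say that $\cH$ is \emph{of Hecke type} if there are line bundles $\cL_w\subset K_w$, with $\cL_e=\cO_X$, such that
\begin{enumerate}
\item[(H1)] the image of $\cH_{\le m}$ in $\bigoplus_{\ell(w)=m}K_w$ is $\bigoplus_{\ell(w)=m}\cL_w$;
\item[(H2)] $\cL_v\cL_w=\cL_{vw}$ whenever $v\cdot w$ is reduced.
\end{enumerate}
Then $\gr\cH=\bigoplus_w\cL_w$. For $a\in\cL_v$ and $b\in\cL_w$, the product $a*b$ in $\gr\cH$ is $ab$ if $v\cdot w$ is reduced, and is zero otherwise. We abbreviate the subscript $t_\la$ to $\la$.

Cherednik's double affine Hecke algebra is of Hecke type, with $X$ a torus and $\cL_w$ generated by the leading term of $T_w$.

\subsection{The elliptic algebras}\label{elliptic}
In Rains's setting $\La$ is the coroot lattice and $X$ is a torsor under an abelian variety. The group $\La$ acts by translations, and $W$ acts faithfully by reflections on the abelian variety. Each affine root $\beta$ determines a map from $X$ onto a curve of genus one. A \emph{system of parameters} assigns to $\beta$ the pullback $T_\beta$ of an effective divisor on that curve, subject to $wT_\beta=T_{w\beta}$.

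The algebra $\cH$ is generated by the rank one algebras
\[
\cO_X+\cO_X(X^s-T_\beta)\,(s-1),
\]
where $s=s_\beta$ runs through the simple affine reflections and $X^s$ is the fixed divisor. In the untwisted case the ambient algebra is $K\rtimes\tW$. Rains's twisting data replace it by a crossed product which is split over each $\langle s\rangle$. Put $\cL_s=\cO_X(X^s-T_\beta)s$. We need the following result.

\begin{theorem}[Rains {\cite[Sections 4 and 5]{Ra}}]
Let $I\subset\tW$ be a finite Bruhat order ideal with a maximal element $w$, and put $\cH[I]=\cH\cap\bigoplus_{v\in I}K_v$. Then the image of $\cH[I]$ in $K_w$ is $\cL_w=\cL_{s_{(1)}}\cdots\cL_{s_{(r)}}$, for any reduced expression $w=s_{(1)}\cdots s_{(r)}$. The same holds for families of parameters, and the construction commutes with specialisation.
\end{theorem}

In particular $\cH$ is of Hecke type.

\subsection{Frobenius extensions}\label{frob}
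Let $A$ be free of finite rank over a central subalgebra $P$. A \emph{Frobenius form} is a $P$-linear map $\Psi:A\to P$ such that $x\mapsto\Psi(-\,x)$ is a bijection from $A$ to $\Hom_P(A,P)$. If one exists, $A$ is a \emph{free Frobenius extension} of $P$. The \emph{Nakayama automorphism} $\sigma$ is defined by $\Psi(xy)=\Psi(\sigma(y)x)$, and the form is \emph{symmetric} if $\sigma=\mathrm{id}$. The following lemma is standard; compare \cite{LT}.

\begin{lemma}
Let $A$ be an $\mathbb N$-filtered algebra and $R_0\subseteq A_{\le0}$ a central subalgebra. Let $\zeta_1,\dots,\zeta_n\in A$ be central, with symbols $z_1,\dots,z_n$ algebraically independent over $R_0$. Suppose that $\gr A$ has a finite homogeneous basis over $R_0[z_1,\dots,z_n]$, and a homogeneous symmetric Frobenius form $\overline\Psi$ over this ring.

Then $A$ is a free Frobenius extension of $P=R_0[\zeta_1,\dots,\zeta_n]$, with a Nakayama automorphism which preserves the filtration and induces the identity on $\gr A$.
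\end{lemma}

\begin{proof}
Lift the homogeneous basis to a $P$-basis of $A$. Define $\Psi$ on this basis by substituting $\zeta_i$ for $z_i$ in the values of $\overline\Psi$. The module $\Hom_P(A,P)$ has an exhaustive filtration, bounded below, whose associated graded module is the dual of $\gr A$. The symbol of $\Psi$ is $\overline\Psi$.

Up to a common shift, the maps $x\mapsto\Psi(-\,x)$ and $x\mapsto\Psi(x\,-)$ are filtered. They have the same associated graded map, and it is bijective. So both are filtered isomorphisms, and $\sigma$, which compares them, induces the identity on $\gr A$.
\end{proof}

\section{The noetherian property}

This section treats an arbitrary algebra of Hecke type, with no restriction on $q$.

\subsection{}\label{noeth}
\begin{theorem}
Every sheaf algebra of Hecke type is left and right noetherian.
\end{theorem}

\begin{proof}
The opposite algebra is of Hecke type via $w\mapsto w^{-1}$, so it suffices to treat left modules. Fix a total order on $W$ and a translation invariant total order on $\La$. Order the elements $t_\la u$ of $\tW$ first by length, then by $u$, then by $\la$, and denote this order by $\prec$. Each element has finitely many predecessors. If $v\prec w$ and both $t_\mu\cdot v$ and $t_\mu\cdot w$ are reduced, then $t_\mu v\prec t_\mu w$.

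Let $\cF$ be coherent. Since the $\cL_w$ are invertible, $\gr(\cH\otimes\cF)=\bigoplus_w\cL_w\otimes\cF$. For a submodule $N$ of $\cH\otimes\cF$, define $N_w\subseteq\cF$ by requiring that $\cL_w\otimes N_w$ be the image of
\[
\gr N\cap\bigoplus_{v\preceq w}\cL_v\otimes\cF\longrightarrow\cL_w\otimes\cF.
\]
If $N\subseteq N'$ and $N_w=N'_w$ for all $w$, then $N=N'$. By (H2) and the choice of order,
\begin{equation}\label{mono}
N_w\subseteq N_{t_\mu w}\qquad\text{whenever $t_\mu\cdot w$ is reduced.}
\end{equation}

Suppose that $N^0\subsetneq N^1\subsetneq\cdots$ is an infinite chain, and choose $w_j$ with $N^{j-1}_{w_j}\ne N^j_{w_j}$. This property persists when we pass to a subsequence and renumber. Fix a frame, and write $w_j=t_{c(b_j)\nu(\br_j)}b_j$ as in Lemma~\ref{alcoves}(3). After passing to a subsequence, $b_j$ is constant and each coordinate of $\br_j$ is weakly increasing. By Lemma~\ref{alcoves}(1), each $w_{j+1}$ is then a reduced product $t_\mu\cdot w_j$. Hence \eqref{mono} gives
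\[
N^j_{w_j}\subseteq N^j_{w_{j+1}}\subsetneq N^{j+1}_{w_{j+1}}
\]
for all $j$. This is impossible in the coherent sheaf $\cF$.
\end{proof}

\section{The spherical algebra}

Now let $\cH$ be an elliptic algebra. Its spherical algebra is not in general cut out by an idempotent, so it needs a separate argument.

\subsection{Definition}
As is required for the spherical algebra to be defined, we take the twisting to be trivial on $W$. Then $\cH_W=\cH\cap(K\rtimes W)$ acts on $\cO_X$. Put
\[
\cM=\cH\otimes1\ \subset\ (K*\tW)\otimes_{K\rtimes W}K=K*\La .
\]
This is the module induced from $\cO_X$, realised by difference operators. The group $W$ acts on $K*\La$ by conjugation, and the spherical algebra is $\cS=\cM\cap(K*\La)^W$. It is a sheaf algebra on $Y=X/W$.

Filter $K*\La$, $\cM$ and $\cS$ by giving $K_\mu$ the degree $\ell(t_\mu)$. Let $\La^-$ be the set of antidominant elements of $\La$, and let $W_\la$ be the stabiliser of $\la$. The symbol of an invariant operator is determined by its antidominant coefficients. By \eqref{red1}, taking these coefficients embeds $\gr\cS$ as a subalgebra of $\bigoplus_{\la\in\La^-}K_\la^{W_\la}$.

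For $\la\in\La^-$ the line bundle $\cL_\la$ is $W_\la$-stable. Indeed, if $s=s_\beta\in W_\la$ is simple, then $\cL_s\cL_\la=\cL_\la\cL_s$ by (H2), and $t_\la$ preserves $X^s-T_\beta$. Put $\cS_\la=\cL_\la^{W_\la}$. This is a coherent sheaf bimodule on $X/W_\la$, and hence on $Y$.

\subsection{Leading coefficients}\label{leading}
The next lemma is a form of Rains's flatness theorem for spherical algebras \cite[Section 5]{Ra}. We include a proof of the version that we use.

\begin{lemma}
If $|W|$ is invertible in $k$, then $\gr\cS=\bigoplus_{\la\in\La^-}\cS_\la$.
\end{lemma}

\begin{proof}
Suppose first that $T_\beta$ and $s_\beta T_\beta$ have no common component for any simple root $\beta$ of $W$. Push all bimodules forward to the left factor and localise at a point of $Y$. We obtain a semilocal ring $S$ from $\cO_X$, an algebra $H$ from $\cH_W$, and modules $M$ and $L_w$ from $\cM$ and $\cL_w$. Choose sections $D_w$ of $\cH[\le w]$ whose leading terms generate $L_w$.

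Let $w_\mu$ be the shortest element of $t_\mu W$. If $w\in t_\mu W$, then $D_w$ lies in $\cH[\le w_\mu]\cH_W$ modulo shorter terms. By induction on length, the elements $x_\mu=D_{w_\mu}\otimes1$ span $M$, and by triangularity they form an $S$-basis. The Bruhat order on $W\backslash\tW/W$ is the dominance order. So every term of $x_\mu$ either belongs to the orbit $W\mu$ or has smaller degree. It follows that $\gr M=\bigoplus_{\la\in\La^-}Q_\la$ as an $H$-module, where $Q_\la$ has basis $\{x_\mu:\mu\in W\la\}$.

Fix $\la\in\La^-$, so that $w_\la=t_\la$, and put $H_\la=H\cap(K\rtimes W_\la)$. Taking the coefficient at $\la$ is an $H_\la$-linear map $\mathrm{pr}:Q_\la\to L_\la$. We claim that it induces an isomorphism
\begin{equation}\label{coind}
Q_\la\cong\Hom_{H_\la}(H,L_\la).
\end{equation}
The left $H_\la$-module $H$ is free on the $D_u$ with $u$ shortest in $W_\la u$. For such $u$, \eqref{red2} shows that $t_\la=u\cdot w_{u^{-1}\la}$ is a reduced product. Let $v$ be another such representative with $\ell(v)\le\ell(u)$. Then $\mathrm{pr}(D_vx_{u^{-1}\la})$ vanishes if $v\ne u$, and generates $L_\la$ if $v=u$. This proves \eqref{coind}.

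Next, $\Ext^1_{H_\la}(S,L_\la)=0$. To see this, take an extension $0\to L_\la\to N\to S\to0$. It embeds in the $K\rtimes W_\la$-module $K\otimes_SN$. Let $x\in N$ lift $1$, let $s=s_\beta\in W_\la$ be simple, and put $y=(s-1)x\in K_\la$. The definition of the rank one algebra gives $y\in L_\la(T_\beta)$. As $sy=-y$, we also have $y\in L_\la(sT_\beta)$, and so $y\in L_\la$. Thus $N$ is $W_\la$-stable, and averaging $x$ splits the extension.

By \eqref{coind} we now have $\Ext^1_H(S,Q_\la)=0$ and $\Hom_H(S,Q_\la)=L_\la^{W_\la}$. On torsion-free modules $\Hom_H(S,-)$ is the functor of $W$-invariant elements. This proves the lemma in the present case.

In general, replace $X$ by its product with the smooth variety of all systems of parameters of the given degrees. The universal divisors $T_\beta$ and $s_\beta T_\beta$ have no common component, so the argument above applies to the universal family. By averaging, every local section of $\cS_\la$ on a fibre extends to the family. It is therefore the leading coefficient of an invariant operator, which we restrict to the fibre. This gives one inclusion. The other follows from $\mathrm{pr}(Q_\la)=L_\la$, which holds for all parameters.
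\end{proof}

\subsection{The theorem for spherical algebras}\label{sphnoeth}
\begin{theorem}
If $|W|$ is invertible in $k$, then $\cS$ is left and right noetherian.
\end{theorem}

\begin{proof}
We first show that every $\mu\in\La^-$ has a positive multiple for which $\cL_\mu$ descends to a line bundle on $X/W_\mu$. An element $g\in W_\mu$ acts on the fibres of $\cL_\mu$ over $X^g$ by a locally constant $|W|$-th root of unity. Replace $\mu$ by a multiple so that $t_\mu$ preserves every connected component of every such $X^g$. The bundle $\cL_{|W|\mu}$ is a product of $|W|$ translates of $\cL_\mu$. So all stabilisers act trivially on its fibres, and it descends.

Choose negative multiples $\mu_1,\dots,\mu_n\in\La$ of the fundamental coweights with this descent property. By (H2), every $\mu\in\sum_i\mathbb N\mu_i$ has it too. For such $\mu$, the bimodule $\cS_\mu$ is invertible on $X/W_\mu$. If $\la\in\La^-$ and $W_\la\subseteq W_\mu$, the projection formula shows that multiplication gives isomorphisms
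\begin{equation}\label{inv}
\cS_\mu\otimes_{X/W_\mu}\cS_\la\cong\cS_{\la+\mu}\cong\cS_\la\otimes_{X/W_\mu}\cS_\mu .
\end{equation}

We treat left modules; for right modules one uses the second isomorphism. Let $\cF$ be coherent on $Y$ and put $M_\la=\cS_\la\otimes_Y\cF$. By Lemma~\ref{leading}, $\gr(\cS\otimes\cF)$ is a quotient of $\bigoplus_\la M_\la$. Taking leading terms for $\prec$, we see that it suffices to prove the ascending chain condition for $\La^-$-graded submodules of $\bigoplus_\la M_\la$.

Suppose that $N^0\subsetneq N^1\subsetneq\cdots$ are such submodules, and choose $\la_j$ with $N^{j-1}_{\la_j}\ne N^j_{\la_j}$. After passing to a subsequence, the $\la_j$ are congruent modulo $\sum_i\mathbb Z\mu_i$, and each sequence $\alpha_i(\la_j)$ is either constant, or negative and strictly decreasing. Let $W'$ be generated by the $s_i$ for which it is constant, and put $X'=X/W'$. Then $W_{\la_j}\subseteq W'$, and each difference $\delta_j=\la_{j+1}-\la_j$ lies in $\sum_i\mathbb N\mu_i$ and has stabiliser exactly $W'$.

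Regard $M_{\la_j}$ as a coherent sheaf on $X'$, and let $E_j$ be the $\cO_{X'}$-submodule generated by $N^j_{\la_j}$. Since $\cS_{\delta_j}$ is a bimodule over $\cO_{X'}$, we have
\[
\cS_{\delta_j}E_j=\cS_{\delta_j}N^j_{\la_j}\subseteq N^j_{\la_{j+1}}\subsetneq N^{j+1}_{\la_{j+1}}\subseteq E_{j+1}.
\]
By \eqref{inv}, the invertible bimodule $\cS_{\delta_j}$ identifies the subsheaves of $M_{\la_j}$ on $X'$ with those of $M_{\la_{j+1}}$. Transporting all the $E_j$ to $M_{\la_1}$ gives an infinite strictly increasing chain in a coherent sheaf, a contradiction.
\end{proof}

\section{The central subalgebra}

We turn to torsion $q$, and construct a central polynomial ring over which $\cH$ is locally finite. The characteristic is again arbitrary.

\subsection{The torsion hypothesis}\label{torsion}
From now on $\cH$ is an algebra of Hecke type which satisfies the following conditions.
\begin{enumerate}
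\item[(T1)] The kernel $\La_1$ of the action on $X$ is a subgroup of finite index in $\La$, and $\La/\La_1$ acts freely.
\item[(T2)] For $\la,\mu\in\La_1$, the commutator $aba^{-1}b^{-1}$ of non-zero $a\in K_\la$ and $b\in K_\mu$ lies in $k^*$.
\item[(T3)] There is a nowhere vanishing top form $\omega$ on $X$ with ${}^w\omega=\det(\bar w)\,\omega$ for all $w\in\tW$.
\end{enumerate}

These hold for every elliptic algebra with torsion $q$. Condition (T1) is clear, and for (T3) we take a translation invariant form. For (T2) we may assume that $\la$ and $\mu$ are dominant, since such elements generate $\La_1$. If $a$ and $b$ are local generators of $\cL_\la$ and $\cL_\mu$, then both $ab$ and $ba$ generate $\cL_{\la+\mu}$. So the commutator is a unit on the projective variety $X$, and hence constant. The conditions also hold for Cherednik's algebra at a root of unity.

The commutator in (T2) is a $W$-invariant alternating bicharacter of $\La_1$. It has finite order, because $\bigwedge^2E$ has no $W$-coinvariants. Its radical $\La_0$ therefore has finite index. Put
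\[
G=\tW/\La_1,\qquad C=\bigoplus_{\la\in\La_0}K_\la,\qquad d=|G|\,[\La_1:\La_0]^{1/2}.
\]
Then $C$ is a Laurent polynomial ring over $K$, on which $G$ acts by conjugation.

Now $\cH$ is an ordinary sheaf of algebras on $X/G$. Let $U=\Spec R$ be an affine open subset of $X/G$, with preimage $\Spec S$. Write
\[
A=\cH(U),\qquad L_w=\cL_w(U),\qquad \bA=\gr A,\qquad F=K^G,\qquad A_F=A\otimes_RF=K*\tW.
\]
Call $U$ \emph{small} if every $L_w$ is a free $S$-module. By (H2) this need only be checked for the finitely many $w$ of length at most one. Line bundles on semilocal schemes are trivial, so the small open sets cover $X/G$. We fix a small $U$ and generators $a_w$ of the $L_w$.

\subsection{Orbit sums}\label{orbit}
\begin{lemma}
There are a frame in $\La_0$ and generators $\theta_\mu$ of $L_\mu$, for $\mu\in\bigcup_iW\nu_i$, such that ${}^g\theta_\mu=\theta_{g\mu}$ for all $g\in G$.
\end{lemma}

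\begin{proof}
Let $\la\in\La_0$ and $g\in G$. Multiplying by a suitable element of $\La_1$, choose a representative $w$ of $g$ with $g\la\in c(w)E^+$. Then both products $t_{g\la}\cdot w=w\cdot t_\la$ are reduced. Hence $L_{g\la}a_w=a_wL_\la$, that is, ${}^gL_\la=L_{g\la}$.

Take a positive multiple $\la_i\in\La_0$ of the $i$-th fundamental coweight, with stabiliser $G_i$ in $G$. Put $\nu_i=|G_i|\la_i$. The product $\theta_{\nu_i}=\prod_{g\in G_i}{}^ga_{\la_i}$ is a $G_i$-invariant generator of $L_{\nu_i}$. Its conjugates are the required elements.
\end{proof}

Put $\theta_{u\nu(\br)}=\prod_i\theta_{u\nu_i}^{r_i}$, which depends only on the vector $u\nu(\br)$ and generates $L_{u\nu(\br)}$. Define homogeneous elements of $\bA$ by
\[
z_i=\sum_{\mu\in W\nu_i}\theta_\mu,\qquad z=z_1*\cdots*z_n.
\]
The product $t_\mu\cdot w$ is reduced if and only if $w\cdot t_{\bar w^{-1}\mu}$ is. Therefore
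\begin{equation}\label{comm}
\theta_\mu*a=a*\theta_{\bar w^{-1}\mu}\qquad(a\in L_w),
\end{equation}
and each $z_i$ is central. By \eqref{red1}, a product of $\theta$'s in $\bA$ is non-zero exactly when the subscripts lie in a common closed chamber. Thus
\[
z^{\br}:=z_1^{r_1}*\cdots*z_n^{r_n}=\sum_{\mu\in W\nu(\br)}\theta_\mu .
\]
In particular, multiplying the frame by a positive integer replaces each $z_i$ by the corresponding power. We write $S[\mathbf z]$ for $S[z_1,\dots,z_n]$, and similarly over other rings.

\subsection{The PBW-basis}\label{basis}
\begin{lemma}
The $z_i$ are algebraically independent over $S$, and $\bA$ is a free left $S[\mathbf z]$-module with basis $\{a_b:b\in\cB\}$.
\end{lemma}

\begin{proof}
Let $b\in\cB$ and $u=c(b)$. By Lemma~\ref{alcoves}(1) and (2),
\[
z^{\br}*a_b\ \in\ \theta_{u\nu(\br)}a_b+\sum_{\ell(c(w))>\ell(u)}L_w .
\]
By (H2) and Lemma~\ref{alcoves}(3), the elements $\theta_{c(b)\nu(\br)}a_b$ form an $S$-basis of $\bA$. As $\ell(c(w))$ takes only finitely many values, so do the elements $z^\br*a_b$.
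\end{proof}

\subsection{Two Azumaya algebras}\label{azumaya}
\begin{lemma}
The algebras $A_F$ and $\bA[z^{-1}]$ are both Azumaya of degree $d$. The centre of $A_F$ is the regular domain $C^G$, and $\bA[z^{-1}]$ has finite global dimension.
\end{lemma}

\begin{proof}
We use a standard fact. Let $D*\Gamma$ be a crossed product of an Azumaya algebra by a finite group which acts on $Z(D)$ as a Galois group. Then $D*\Gamma$ is Azumaya over $Z(D)^\Gamma$, because the base change to $Z(D)$ turns it into $M_{|\Gamma|}(D)$.

The quantum torus $K*\La_1$ is Azumaya of degree $[\La_1:\La_0]^{1/2}$ over $C$, and $G$ acts faithfully on the field $K\subset C$. This gives the assertions about $A_F$.

In $\bA[z^{-1}]$ the elements $e_u=\theta_{u\nu}z^{-1}$, for $u\in W$, are orthogonal idempotents with sum $1$. Write $e$ for the one belonging to the identity. By \eqref{comm} and \eqref{red1}, $eL_we=0$ unless $w=t_\la$ with $\la$ dominant. Hence
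\[
e\,\bA[z^{-1}]\,e\cong B:=\Big(\bigoplus_{\la\in\La\cap E^+}L_\la\Big)[\theta_\nu^{-1}]\subset K*\La .
\]
By (H2), $B$ is a crossed product $S*\La$. So it is a domain of finite global dimension. By (T1), (T2) and the fact above, it is Azumaya of degree $d/|W|$.

By \eqref{red2}, the product $u\cdot(u^{-1}t_{u\nu})$ is reduced. So $\theta_{u\nu}=a_u*y$ for some $y\in L_{u^{-1}t_{u\nu}}$. Put $\xi=e_ua_u=a_ue$ and $\eta=yz^{-1}e_u=eyz^{-1}$. Then $\xi\eta=e_u$. So $\eta\xi$ is a non-zero idempotent of the domain $B$, and equals $e$. Therefore $\bA[z^{-1}]\cong M_{|W|}(B)$, and the lemma follows.
\end{proof}

\subsection{Lifting the orbit sums}\label{finite}
\begin{theorem}
There are central elements $\zeta_1,\dots,\zeta_n$ of $A$ with symbols $z_1^{d^2},\dots,z_n^{d^2}$. The algebra $A$ is prime of PI degree $d$, and is a finite module over the central polynomial ring $R[\zeta_1,\dots,\zeta_n]$. Its centre is a finitely generated $k$-algebra of dimension $\dim X+n$.
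\end{theorem}

\begin{proof}
Put $r=d^2$ and consider the Capelli polynomial
\[
\Cpl(x_1,\dots,x_r;y_0,\dots,y_r)=\sum_{\pi\in\mathfrak S_r}\operatorname{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(r)}y_r .
\]
In any ring its values span an ideal. It does not vanish identically on a central simple algebra of degree $d$, so by Lemma~\ref{azumaya} its values span $\bA[z^{-1}]$. Thus some power $z^M$ is a sum of values of $\Cpl$ at homogeneous elements of $\bA$, where in each summand the degrees of the arguments add up to $\deg z^M$. Lifting the arguments to $A$, we obtain an element
\begin{equation}\label{gamma}
\gamma=\sum_j\Cpl(x^j_1,\dots,x^j_r;y^j_0,\dots,y^j_r)\in A\qquad\text{with symbol }z^M.
\end{equation}

For $h\in A$, let $\mathrm N(h)\in C^G$ be the determinant of left multiplication by $h$ on $A_F$, which is a projective $C^G$-module of rank $r$. Since $\Cpl$ is multilinear over $C^G$ and alternating in its first $r$ arguments,
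\begin{equation}\label{absorb}
\mathrm N(h)\gamma=\sum_j\Cpl(hx^j_1,\dots,hx^j_r;y^j_0,\dots,y^j_r)\in A .
\end{equation}
The associated graded module of $A_F/A$ is $\bA\otimes_R(F/R)$. By Lemma~\ref{basis}, $z$ acts injectively on it. So $\gamma$ acts injectively on $A_F/A$, and \eqref{absorb} forces $\mathrm N(h)\in A$.

Choose $h_i\in A$ with symbol $z_i$ and put $\zeta_i=\mathrm N(h_i)$. For $h=h_i$, the right side of \eqref{absorb} has symbol $z_i^rz^M$. As $z$ is not a zero divisor in $\bA$, the symbol of $\zeta_i$ is $z_i^r$.

Lemma~\ref{basis} now shows that the $\zeta_i$ are algebraically independent over $R$, and that $A$ is finite over $R[\zeta_1,\dots,\zeta_n]$. The same then holds for the centre of $A$. Primeness and the PI degree follow from Lemma~\ref{azumaya}, since $A_F$ is a central localisation of $A$.
\end{proof}

From now on we multiply the frame by $d^2$, so that $\zeta_i$ has symbol $z_i$.

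\section{The bilinear form}

We construct a symmetric Frobenius form on $\bA$ and then lift it to $A$.

\subsection{The functional}\label{functional}
Choose a separating Noether normalisation $R_0=k[x_1,\dots,x_m]\subseteq R$, and put $P=R_0[\zeta_1,\dots,\zeta_n]$. The regular ring $S$ is projective, hence free, over $R_0$. Define
\[
\tau(f)=\operatorname{Tr}_{K/k(x_1,\dots,x_m)}\Big(\frac{f\,\omega}{dx_1\wedge\dots\wedge dx_m}\Big).
\]
By duality for finite morphisms of smooth varieties, $\tau$ is a Frobenius form $S\to R_0$. By (T3),
\begin{equation}\label{sign}
\tau({}^wf)=\det(\bar w)\,\tau(f).
\end{equation}
We extend $\tau$ coefficientwise to a map $S[\mathbf z]\to R_0[\mathbf z]$.

Put $\mathbf 1=(1,\dots,1)$. Define an $S$-bimodule map $\Phi:\bA\to S[\mathbf z]$ by
\[
\Phi(\theta_{u\nu(\br)})=\det(u)\,z^{\br-\mathbf 1}\qquad\text{if all }r_i\ge1,
\]
and $\Phi(L_w)=0$ for every other $w$. It is homogeneous of degree $-\ell(t_\nu)$. Put $\overline\Psi=\tau\Phi$.

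\begin{lemma}
The map $\Phi$ is $S[\mathbf z]$-linear, and $\overline\Psi(a*b)=\overline\Psi(b*a)$ for all $a,b\in\bA$.
\end{lemma}

\begin{proof}
Let $\mu\in W\nu_i$, and suppose that $t_\mu\cdot w$ is a reduced product equal to $t_{u\nu(\br)}$, with all $r_j\ge1$. Then $w$ is a translation, and \eqref{red1} forces $\mu=u\nu_i$. So it suffices to check $\Phi(z_i*a)=z_i\Phi(a)$ for the elements $a=\theta_{u\nu(\br)}$, with $\br\in\mathbb N^n$. If all $r_j\ge1$, this is immediate. If $r_j=0$ for some $j\ne i$, both sides vanish. If only $r_i$ is zero, then $z_i*a$ has two terms, in the chambers of $u$ and $us_i$, and their contributions cancel.

For the second assertion take non-zero $a\in L_v$ and $b\in L_w$. The product $v\cdot w$ is reduced and equal to $t_\kappa$ if and only if $w\cdot v$ is reduced and equal to $t_{\bar w\kappa}$. So both sides vanish unless this happens with $\kappa=u\nu(\br)$ and all $r_i\ge1$. In that case write $ab=f\theta_\kappa$. Then $ba=b(ab)b^{-1}={}^wf\,\theta_{\bar w\kappa}$, and \eqref{sign} gives
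\[
\overline\Psi(b*a)=\tau({}^wf)\det(\bar wu)\,z^{\br-\mathbf 1}=\tau(f)\det(u)\,z^{\br-\mathbf 1}=\overline\Psi(a*b).\qedhere
\]
\end{proof}

\subsection{Non-degeneracy}\label{nondeg}
\begin{proposition}
The map $\overline\Psi$ is a Frobenius form for $\bA$ over $R_0[\mathbf z]$.
\end{proposition}

\begin{proof}
Let $b\in\cB$ and $u=c(b)$, and put $b'=b^{-1}t_{u\nu}$. Since $bp\in u\Pi$, the number $\alpha(bp)$ lies strictly between $0$ and the integer $\alpha(u\nu)$. Thus, for $\alpha>0$,
\begin{equation}\label{between}
\alpha(u\nu)\le m_\alpha(b)<0\ \text{ if }\alpha\in N(u),\qquad 0\le m_\alpha(b)<\alpha(u\nu)\ \text{ if }\alpha\notin N(u).
\end{equation}
By \eqref{red2} the product $b\cdot b'$ is reduced. Hence $\Phi(a_b*a_{b'})$ is a unit of $S$.

\smallskip
\emph{Claim: If $v\in\cB$, $v\ne b$ and $\Phi(a_v*a_{b'})\ne0$, then either $\ell(v)>\ell(b)$, or $\ell(v)=\ell(b)$ and $\ell(c(v))<\ell(u)$.}

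\smallskip
The hypothesis says that $v\cdot b'$ is a reduced product equal to $t_{u'\nu(\br)}$, for some $u'\in W$ and some $\br$ with all $r_i\ge1$. So
\[
\ell(v)-\ell(b)=\ell(t_{\nu(\br)})-\ell(t_\nu)\ge0,
\]
with equality only if $\br=\mathbf 1$. Assume equality. Then $v=t_{u'\nu-u\nu}b$, and therefore
\[
\alpha(u'\nu)-m_\alpha(v)=\alpha(u\nu)-m_\alpha(b).
\]
By \eqref{red2}, $m_\alpha(v)$ lies between $0$ and $\alpha(u'\nu)$. This shows first that $N(c(v))\subseteq N(u')$. Next, if $\alpha>0$ and $\alpha\notin N(u)$, the displayed number is positive by \eqref{between}, and so $\alpha(u'\nu)>0$. Hence
\[
N(c(v))\subseteq N(u')\subseteq N(u).
\]
Finally $u'\ne u$, because $v\ne b$. This proves the claim.

\smallskip
For a suitable ordering of $\cB$, the matrix $\big(\Phi(a_v*a_{b'})\big)_{v,b\in\cB}$ is thus triangular with units on the diagonal. By Lemma~\ref{basis}, the map $x\mapsto\Phi(-*x)$ from $\bA$ to $\Hom_{S[\mathbf z]}(\bA,S[\mathbf z])$ is surjective. Composition with $\tau$ identifies the target with $\Hom_{R_0[\mathbf z]}(\bA,R_0[\mathbf z])$. A surjection between free $R_0[\mathbf z]$-modules of the same finite rank is bijective, so we are done.
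\end{proof}

\subsection{Symmetry of the form}\label{symmetric}
\begin{theorem}
The algebra $A$ is a symmetric free Frobenius extension of the central polynomial ring $P$.
\end{theorem}

\begin{proof}
By Lemma~\ref{functional} and Proposition~\ref{nondeg}, we may apply Lemma~\ref{frob}. So $A$ is a free Frobenius extension of $P$, with a filtered Nakayama automorphism $\sigma$ such that $\gr\sigma=\mathrm{id}$. Extend $\sigma$ to $A_F$. It fixes $K$ pointwise, because $K$ lies in filtration degree zero.

Let $0\ne a\in K_w$. The element $a^{-1}\sigma(a)$ commutes with $K$, so it is a unit of the centraliser $K*\La_1$. Since $\La_1$ is an orderable group, every such unit is homogeneous. Hence $\sigma(a)$ lies in a single summand $K_{w'}$. But $\sigma(a)-a$ involves only elements shorter than $w$. Therefore $\sigma(a)=a$.
\end{proof}

\section{Consequences}

We deduce the structure of the centre $Z$ of $A$, and apply it to the spherical algebra.

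\subsection{The centre}\label{centre}
\begin{theorem}
The ring $Z$ is a normal domain, $A$ is Azumaya at every height one prime of $Z$, and the canonical module $\omega_Z=\Hom_P(Z,P)$ is isomorphic to $Z$. If $d$ is invertible in $k$, then $Z$ is Cohen--Macaulay and Gorenstein.
\end{theorem}

\begin{proof}
The ring $Z$ is a domain because it lies in $C^G$. Let $\mathfrak p$ be a height one prime of $P$. We show that $A_{\mathfrak p}$ is Azumaya and $Z_{\mathfrak p}$ is regular. If $\mathfrak p\cap R_0=0$, then $A_{\mathfrak p}$ is a localisation of $A_F$, and Lemma~\ref{azumaya} applies. Otherwise $\mathfrak p=\mathfrak qP$ for a height one prime $\mathfrak q$ of $R_0$.

In the latter case $z$ is not a zero divisor in $\gr(A/\mathfrak qA)=\bA/\mathfrak q\bA$, by Lemma~\ref{basis}. So the element $\gamma$ of \eqref{gamma} is not a zero divisor in the artinian ring $A_{\mathfrak p}/\mathfrak pA_{\mathfrak p}$. It is therefore a unit of $A_{\mathfrak p}$. Since $\Cpl$ vanishes on central simple algebras of degree less than $d$, every simple factor of $A_{\mathfrak p}$ has degree $d$. By the Artin--Procesi theorem \cite[13.7.14]{MR}, $A_{\mathfrak p}$ is Azumaya.

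Now form the Rees algebra $\widetilde A=\bigoplus_mA_{\le m}t^m$. It is finite and free over
\[
\widetilde P=R_0[t,\zeta_1t^{\deg z_1},\dots,\zeta_nt^{\deg z_n}].
\]
Let $\mathfrak P=(\mathfrak q,t)\subset\widetilde P$. The factor $\widetilde A_{\mathfrak P}/t\widetilde A_{\mathfrak P}$ is a central localisation of $\bA[z^{-1}]$, so it has finite global dimension. As $t$ is a central non-zero-divisor in the Jacobson radical, $\widetilde A_{\mathfrak P}$ has finite global dimension as well \cite[7.3.7]{MR}. Its localisation at $\mathfrak q\widetilde P$ is $A\otimes_PO$, where $O=P[t]_{\mathfrak pP[t]}$. This algebra is Azumaya of finite global dimension, so its centre $Z\otimes_PO$ is regular. By faithful flatness, $Z_{\mathfrak p}$ is regular.

Since $A$ is free over $P$, we have $A=\bigcap_{\mathfrak p}A_{\mathfrak p}$, and hence $Z=\bigcap_{\mathfrak p}Z_{\mathfrak p}$. Thus $Z$ is normal, and the reduced trace maps $A$ into $Z$.

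Theorem~\ref{symmetric} gives bimodule isomorphisms $A\cong\Hom_P(A,P)\cong\Hom_Z(A,\omega_Z)$. Taking the elements which commute with $A$, we get
\[
Z\cong\Hom_Z(A/[A,A],\omega_Z).
\]
The reduced trace $A/[A,A]\to Z$ is an isomorphism in codimension one, and $\omega_Z$ is reflexive. So the right side is $\omega_Z$.

If $d$ is invertible, the reduced trace makes $Z$ a direct summand of $A$. Then $Z$ is projective over $P$, and so is Cohen--Macaulay. As $\omega_Z\cong Z$, it is Gorenstein.
\end{proof}

\subsection{Spherical algebras at torsion points}\label{sphtors}
\begin{corollary}
Let $\cH$ be an elliptic algebra with torsion $q$ and with twisting trivial on $W$. Then $\cS(U)$ is a finite module over its central subalgebra $Z$. If $q=0$ and $K*\La$ is commutative, as it is in the untwisted case, then $\cS(U)=Z$.
\end{corollary}

\begin{proof}
The ring $Z$ lies in $C^G\subseteq(K*\La)^W$, so it is a central subalgebra of $\cS(U)$. Moreover $\cS(U)$ is a $Z$-submodule of $A\otimes1$, which is finite over the noetherian ring $Z$ by Theorem~\ref{finite}. Under the additional hypotheses $\La_0=\La$, so $\cS(U)$ lies in $C^W=Z\otimes_RF$. Since $Z$ is normal, $\cS(U)=Z$.
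\end{proof}

\subsection{Finite dimensional factors}
Every simple $A$-module is annihilated by a maximal ideal of $P$. Theorem~\ref{symmetric} describes the corresponding factors, and combines with the Calabi--Yau criterion of \cite[Section 3]{IR} to give the following.

\begin{corollary}
\begin{enumerate}
\item For every maximal ideal $\mathfrak m$ of $P$, the finite dimensional algebra $A/\mathfrak mA$ is symmetric.
\item If $A$ has finite global dimension, then it is a Calabi--Yau $P$-algebra of dimension $\dim X+n$.
\end{enumerate}
\end{corollary}

\end{document}
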